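\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oe}{\widetilde{O}_{\varepsilon}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\decide}{\textsc{decide}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\clip}{clip}

\title{Dynamic Approximation Schemes for\\ Weighted Geometric Vertex Cover and Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum-weight vertex cover (MWVC) and maximum-weight matching (MWM) in the intersection graph of a set of geometric objects that changes by insertions and deletions. Bhore and Chan gave $(1+\eps)$-approximation algorithms with polylogarithmic update time for the unweighted problems, and left both weighted problems open.

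For MWVC, a single update can change almost all of every approximate solution, so the cover has to be represented implicitly. We show that a near-optimal cover can be evaluated locally, by sampling. For any fixed $\eps>0$ and polynomially bounded weights, we obtain the following.
\begin{itemize}
\item For weighted disks in $\R^2$ or weighted hypercubes in $\R^d$, we maintain a $(1+\eps)$-approximate vertex cover and an estimate of its weight. Updates, and queries asking whether an object is in the cover, take polylogarithmic amortized time.
\end{itemize}
The method applies to every class of fat objects that has a dynamic intersection detection structure. For MWM we need no fatness.
\begin{itemize}
\item For weighted disks in $\R^2$ or arbitrary weighted boxes in $\R^d$, monochromatic or bichromatic, we maintain an explicit $(1+\eps)$-approximate matching in polylogarithmic amortized update time.
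\end{itemize}
\end{abstract}

\section{Introduction}

Let $S$ be a set of objects in $\R^d$, where $d$ is a constant. Its \emph{intersection graph} has one vertex per object and one edge per intersecting pair. If every object has a cost of removal, then the cheapest way to eliminate all overlaps is a \emph{minimum-weight vertex cover} (MWVC) of this graph. If every intersecting pair has a value, then the best way to pair up objects is a \emph{maximum-weight matching} (MWM). We want to maintain near-optimal solutions to both problems while objects are inserted and deleted. One object can have $\Omega(n)$ neighbors, so the graph itself is too expensive to maintain.

Throughout, $n$ bounds the number of objects present at any time, and weights lie in $[1,W]$. The notation $\Oe(\cdot)$ hides factors that are polylogarithmic in $nW$ or depend only on $\eps$ and the object class. Boxes and hypercubes are axis-aligned.

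\paragraph{Geometric MWVC \& MWM.}
Erlebach, Jansen, and Seidel~\cite{EJS05} gave a static PTAS for MWVC in disk graphs. Bar-Yehuda, Hermelin, and Rawitz~\cite{BHR11} gave a $(\frac32+\eps)$-approximation for vertex cover of rectangles. For static results on string graphs and larger classes, see~\cite{BR24,LPSXZ26}. For unweighted matching in disk graphs, Har-Peled and Yang~\cite{HY22} obtained a $(1+\eps)$-approximation in near-linear time.

\paragraph{Dynamic geometric MWVC \& MWM.}
Bhore and Chan~\cite{BC24,BC25} initiated the dynamic study of the \emph{unweighted} problems. They achieve ratio $1+\eps$ with polylogarithmic amortized update time for vertex cover of disks and fat boxes, and for matching of disks and boxes. They also handle bichromatic vertex cover, and rectangles with ratio $\frac32+\eps$. Their paper~\cite{BC24} ends with the following two questions.

\begin{tcolorbox}
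\begin{problem}\label{p1}
Can a near-optimal \emph{weighted} vertex cover of a dynamic set of geometric objects be maintained efficiently?
\end{problem}
\begin{problem}\label{p2}
Can a near-optimal \emph{weighted} matching be maintained efficiently?
\end{problem}
\end{tcolorbox}

We know of no previous algorithm with sublinear update time and constant ratio for Problem~\ref{p1} on disks. Dynamic algorithms for weighted graphs, such as~\cite{BHN19,GP13,BDL21}, pay for every edge update. Dynamic algorithms for weighted geometric independent set~\cite{HNW20,BC25} have ratio $O(1)$ or worse, which gives no guarantee for the complement.

Problem~\ref{p1} differs in kind from its unweighted version. Bhore and Chan's algorithms rest on the fact that an update changes the optimum by at most one, so an old solution stays good for a while. Now take $n-1$ disjoint disks of weight $1$, and repeatedly insert and delete one disk of weight $cn$ that covers them all. Any $c$-approximate cover alternates between the empty set and the set of all small disks. Hence no explicit cover can be maintained in $o(n)$ amortized time.

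We therefore maintain the cover \emph{implicitly}. At every moment the data structure defines one fixed vertex cover, reports its approximate weight, and answers whether a given object belongs to it.

\paragraph{Our contributions to MWVC.}
Theorem~\ref{thm:vc} solves Problem~\ref{p1} for fat objects and gives the results in Table~\ref{t1}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Objects & Ratio & Amortized update and query time & Reference\\
\midrule
Disks in $\R^2$ & $1+\eps$ & $\Oe(1)$ & Corollary~\ref{c:disk}\\
Fat boxes in $\R^d$ & $1+\eps$ & $\Oe(1)$ & Corollary~\ref{c:disk}\\
Balls in $\R^d$ & $1+\eps$ & $\Oe(n^{1-1/(\lfloor d/2\rfloor+1)+\delta})$, any fixed $\delta>0$ & Corollary~\ref{c:ball}\\
\bottomrule
\end{tabular}
\caption{Results on dynamic MWVC.}\label{t1}
\end{table}

\begin{itemize}
\item The ratio is that of the static PTAS. The time is, up to the hidden factors, that of \emph{one} intersection detection operation. Such a structure is needed even to decide whether the optimum is zero~\cite{BC24}.
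\item Querying every object yields an explicit cover. So we also get a static $\Oe(n)$-time approximation scheme for weighted disks and fat boxes.
\end{itemize}
The algorithm is Monte Carlo and assumes an oblivious adversary. Its dependence on $\eps$ is $2^{2^{(1/\eps)^{O(d)}}}$. It does not cover non-fat rectangles or bichromatic vertex cover, for which Problem~\ref{p1} remains open.

\paragraph{Our contributions to MWM.}
Theorem~\ref{thm:m} solves Problem~\ref{p2} for all the classes considered in~\cite{BC24}; see Table~\ref{t2}. The reduction is deterministic and the matching is explicit.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Objects & Weight of edge $uv$ & Ratio & Amortized update time & Reference\\
\midrule
Disks in $\R^2$ & $w(u)+w(v)$ & $1+\eps$ & $\Oe(1)$ & Corollary~\ref{c:m1}\\
Boxes in $\R^d$ & $w(u)+w(v)$ & $1+\eps$ & $\Oe(1)$ & Corollary~\ref{c:m1}\\
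Disks in $\R^2$ & depth of overlap & $1+\eps$ & $\Oe(1)$ & Corollary~\ref{c:m2}\\
\bottomrule
\end{tabular}
\caption{Results on dynamic MWM, monochromatic or bichromatic.}\label{t2}
\end{table}

\paragraph{Our framework and techniques for MWVC.}
We use neither an LP nor a stored solution. Define the \emph{load} of an object as the total weight of its neighbors of smaller size. There are three steps.

First, objects whose load is much larger than their weight can all be put in the cover. This one rule, which does not need to be iterated, leaves total load $O(\OPT/\eps)$. The rule can be maintained explicitly, because an update affects it for only polylogarithmically many objects. We estimate loads with Cohen's exponential keys~\cite{Coh97}.

Second, after giving up a small fraction of the load, the remaining objects form a forest of \emph{constant depth} in which every edge of the graph joins an object to an ancestor. This combines shifted quadtrees~\cite{EJS05,Cha03} with a local form of fractional treedepth-fragility~\cite{DS20}.

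Third, we evaluate a dynamic program on this forest by sampling, in the spirit of local algorithms~\cite{PR07,NO08} and of sampling-based planning~\cite{KMN02}. The obstacle is precision. An object can have $\Omega(n)$ children, and its decision depends on the difference of two subtree values that may be far larger than the error we can afford. We add a quadratic penalty that makes each decision a Lipschitz function of this difference. (Regularization serves a related purpose in~\cite{GDMMV19}.) We then write the difference as an average over the object's smaller neighbors, so it can be estimated directly from constantly many samples.

\paragraph{Our framework and techniques for MWM.}
Here we adapt known ideas to object updates. We split the weights into bands, as Gupta and Peng~\cite{GP13} do. Within a band we use periodic rebuilding, color-coding, and a layered depth-first search, following Bhore and Chan. Augmenting cycles are found by unrolling them into walks, an idea of Gamlath, Kale, Mitrovi\'c, and Svensson~\cite{GKMS19}.

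\section{Minimum-Weight Vertex Cover}

The \emph{size} of an object is the side length of its smallest enclosing hypercube; we assume it is positive. As in~\cite{Cha03}, a class $\CC$ is \emph{fat} if there is a constant $\kappa$ with the following property. For every hypercube $B$ of side $r$, we can find in $O(1)$ time $\kappa$ points such that every object of size at least $r$ that meets $B$ contains one of them. Balls and boxes of bounded aspect ratio are fat. We work in the real RAM, with the usual operations for locating quadtree cells and drawing random reals.

Order the objects by size, breaking ties by identifier, and write $\prec$ for this order. If $u\prec v$ intersect, then $u$ is a \emph{lower neighbor} of $v$, and $v$ is an \emph{upper neighbor} of $u$. Let $N^-(v)$ be the set of lower neighbors of $v$ in $S$. The \emph{load} of $v$ is
\[ m(v)=w(N^-(v)). \]
For $U\subseteq S$, let $\OPT(U)$ be the minimum weight of a vertex cover of the intersection graph of $U$, and let $\OPT=\OPT(S)$. Fix $\eps\le\frac14$. Let $D$ be the smallest odd integer that is at least $d/\gamma$, where
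\begin{gather*}
C=\lceil\kappa/\eps\rceil,\qquad \gamma=\eps/C,\qquad t=\lceil C/\gamma\rceil,\qquad q=\kappa(2D)^d(t+1),\\
h=\lceil\gamma^{-q}\ln(1/\gamma)\rceil,\qquad \eta=\tfrac{\gamma}{3}(1+1/\gamma)^{-h},\qquad k=\lceil\eta^{-2}\rceil .
\end{gather*}
None of these parameters depends on $n$ or $W$.

We assume a structure $\DS_0$ that supports insertions and deletions, and decides whether some stored object meets a query object or point, in $\tau$ amortized time per operation. Suppose every object carries a real key. A two-level range tree on $\prec$ and on the keys, with a copy of $\DS_0$ in each node~\cite{AE99}, supports updates and the following \emph{minimum query} in $\Oe(\tau)$ amortized time: among the objects in a given interval of $\prec$ that meet a query object or point, return the one with the smallest key.

\subsection{Removing Overloaded Objects via Sampling}

A \emph{key system} gives each object $u$, when it is inserted, an independent exponential key of rate $w(u)$. Suppose $N^-(v)\ne\emptyset$. The smallest key in $N^-(v)$ is exponential with rate $m(v)$, and it belongs to $u$ with probability $w(u)/m(v)$. So a minimum query \emph{samples} a lower neighbor in proportion to weight, and different key systems give independent samples.

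Reserve $\lambda=\Theta(\eta^{-2}\log n)$ key systems for estimating loads. Let $\mt(v)$ be $\lambda$ divided by the sum, over these systems, of the smallest key in $N^-(v)$. Put $\mt(v)=0$ if $N^-(v)=\emptyset$. We rebuild the whole data structure with new random choices after every $n$ updates. By the Chernoff bound for sums of exponentials, with high probability
\begin{equation}\label{eq:good}
(1-\eta)\,m(v)\le \mt(v)\le(1+\eta)\,m(v)
\end{equation}
holds for all objects at all times between two rebuildings. We condition on these $\lambda$ systems and assume~\eqref{eq:good}. All later random choices are independent of them.

Call $v$ \emph{overloaded} if $\mt(v)\ge Cw(v)$. Let $K$ be the set of objects that are not overloaded, and let $M=\sum_{v\in K}m(v)$. By~\eqref{eq:good},
\begin{equation}\label{eq:K}
m(v)\le 2Cw(v)\ \text{ for } v\in K,\qquad m(v)\ge Cw(v)/2\ \text{ for } v\notin K .
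\end{equation}

\begin{lemma}\label{l:core}
We have $w(S\setminus K)+\OPT(K)\le(1+2\eps)\OPT$ and $M\le 3C\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $S^*$ be an optimal cover and $I^*=S\setminus S^*$. The objects of $I^*$ are disjoint, so by fatness every object has at most $\kappa$ upper neighbors in $I^*$. All neighbors of objects in $I^*$ lie in $S^*$. Hence
\[ \sum_{v\in I^*}m(v)\le\kappa\cdot\OPT . \]
By~\eqref{eq:K}, $w(I^*\setminus K)\le(2\kappa/C)\OPT\le2\eps\,\OPT$. The first claim follows since $\OPT(K)\le w(S^*\cap K)$. For the second, the objects of $I^*\cap K$ contribute at most $\kappa\cdot\OPT$ to $M$, and those of $S^*\cap K$ contribute at most $2C\cdot\OPT$.
\end{proof}

Since $\gamma M\le3\eps\,\OPT$, it suffices to cover $K$ with additive error $O(\gamma M)$. Next we show that $K$ changes slowly, even when the cover does not.

\begin{lemma}\label{l:list}
Given $u\in S$ and a hypercube $B$ of side at most $2D\size(u)$, we can list all $v\in K$ with $v\succ u$ that meet $B$ in $\Oe(\tau)$ time. There are $\Oe(1)$ of them. We can also maintain $K$, the number $w(S\setminus K)$, and the values $\mt(v)$ for $v\in K$, in $\Oe(\tau)$ time per update.
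\end{lemma}
\begin{proof}
Divide the objects into $O(1+\log W)$ classes, with weights in $[2^j,2^{j+1})$. By fatness, there are $\kappa(2D)^d$ points such that every $v\succ u$ meeting $B$ contains one of them. For each such point $x$ and each class, use minimum queries to list the first $4C$ objects of the class that contain $x$ and come after $u$ in the order $\prec$. Call the listed objects \emph{candidates}.

Suppose that $v\succ u$ meets $B$ and is not a candidate. Then $v$ has $4C$ lower neighbors in its own class, all different from $u$. Each has weight more than $w(v)/2$, so $m(v)>2Cw(v)$. By~\eqref{eq:K}, $v\notin K$, \emph{whether or not $u$ is present}. This proves the first two claims.

When $u$ is inserted or deleted, $\mt$ changes only at $u$ and its upper neighbors. Take $B$ to be the smallest hypercube enclosing $u$. An upper neighbor that is not a candidate is overloaded both before and after the update. So we recompute $\mt$ only for the candidates and, if it was inserted, for $u$. Each takes $\lambda$ minimum queries.
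\end{proof}

For $u\in K$, let $\deg(u)$ be the number of upper neighbors of $u$ in $K$. Lemma~\ref{l:list} lets us compute it, and
\begin{equation}\label{eq:deg}
\sum_{u\in K}w(u)\deg(u)\le M .
\end{equation}

\subsection{A Shallow Forest via Shifting}

Choose $j_0$ uniformly modulo $D$, and define $j_i$ for all integers $i$ by $2j_{i+1}\equiv j_i\pmod D$. This is possible because $D$ is odd, and every $j_i$ is uniform. The \emph{grid of side $2^i$} consists of the axis-orthogonal hyperplanes at coordinates $2^i(\mathbb{Z}+j_i/D)$. Each grid refines the next larger one.

For an object $v$, consider the grid whose side is the smallest power of two greater than $D\size(v)$. If $v$ lies in an open cell of this grid, we call $v$ \emph{aligned} and denote the cell by $\cell(v)$. Its side is at most $2D\size(v)$. Along each axis, at most one of the $D$ shifts puts a hyperplane through the bounding box of $v$. So $v$ fails to be aligned with probability at most $d/D\le\gamma$.

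We discard objects from $K$ in four steps.
\begin{enumerate}
\item Discard every $u$ with $\deg(u)>t$.
\item Discard every object that is not aligned.
\item Discard every object independently with probability $\gamma$, by a coin tossed when it is inserted.
\item Let $A(v)$ be the set of remaining objects $u\succ v$ that meet $\cell(v)$. The \emph{parent} of a remaining object $v$ is the $\prec$-smallest member of $A(v)$, if there is one. Discard every object with at least $h$ proper ancestors.
\end{enumerate}
The objects that remain form a rooted forest $F$ with depths $0,\dots,h-1$. Let $X_1$ consist of the lower endpoints of all edges within $K$ that have a discarded endpoint.

\begin{lemma}\label{l:forest}
If $u\prec v$ are intersecting objects of $F$, then $v$ is an ancestor of $u$. Moreover $\E\,w(X_1)\le9\gamma M$. In $\Oe(\tau)$ time we can test whether an object is in $F$, test whether it is in $X_1$, and list its ancestors.
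\end{lemma}
\begin{proof}
Let $p$ be the parent of $u$. Then $p$ lies in $\cell(p)$ and meets $\cell(u)$, and $\cell(p)$ is at least as large as $\cell(u)$. The grids are nested, so $\cell(u)\subseteq\cell(p)$. Hence $A(u)\setminus\{p\}\subseteq A(p)$. By induction, all members of $A(u)$ are ancestors of $u$. This includes every upper neighbor of $u$ in $F$.

By~\eqref{eq:deg}, the objects discarded in step~1 have total weight at most $\gamma M/C$. By~\eqref{eq:K}, their lower neighbors have total weight at most $2\gamma M$. So step~1 contributes at most $3\gamma M$ to $w(X_1)$.

After step~1, no point lies in more than $t+1$ objects, since the smallest of them has the others as upper neighbors. By fatness, after step~2 at most $q$ objects $u\succ v$ meet $\cell(v)$, for every $v$. Fix the grids and an object that survives step~3, and follow its chain of parents. To find the next parent, reveal the coins of the at most $q$ possible parents in increasing order, stopping at the first survivor. On arrival at an object $x$, no coin of an object $\succ x$ has been revealed. So the chain ends at $x$ with conditional probability at least $\gamma^q$. It continues for $h$ steps with probability at most $(1-\gamma^q)^h\le\gamma$.

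Thus each object is discarded in steps~2--4 with probability at most $3\gamma$. Each edge is therefore affected with probability at most $6\gamma$. By~\eqref{eq:deg}, these steps contribute at most $6\gamma M$ to $\E\,w(X_1)$.

To find the parent of $v$, apply Lemma~\ref{l:list} to $\cell(v)$ and check steps~1--3 for each listed object. Doing this at most $h$ times decides membership in $F$ and lists the ancestors. To decide whether $u\in X_1$, test $u$ and its upper neighbors in $K$ for membership in $F$.
\end{proof}

The forest is never stored. We compute the parts we need on demand.

\subsection{Local Decisions via a Smoothed Dynamic Program}

We go down the forest and either \emph{take} or \emph{skip} each object. Let $J$ be the set of taken objects that have no taken upper neighbor. Then $J$ is independent, so $X_2=F\setminus J$ covers all edges within $F$. We want $J$ to be heavy.

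A \emph{state} at $v$ is a vector $s$ that gives a factor $s_a\in[0,1]$ to every proper ancestor $a$ of $v$. Factor $0$ means that $a$ was taken, and factor $1$ means that it was skipped. Fractional factors are used only inside the estimator. For $u$ in the subtree of $v$, including $v$, put
\[ z_s(u)=w(u)\prod_{a} s_a, \]
where the product is over the proper ancestors of $v$ that intersect $u$. We write $(s,\sigma)$ for the state at the children of $v$ that extends $s$ by $s_v=\sigma$. Define, from the leaves up,
\begin{align*}
U_v(s,\sigma)&=\sum_{c\text{ child of }v}V_c(s,\sigma),\\
\Phi_v(s,p)&=p\bigl(z_s(v)+U_v(s,0)\bigr)+(1-p)\,U_v(s,1)-\tfrac{\gamma}{2}\,\mt(v)\,p^2,\\
V_v(s)&=\max_{p\in[0,1]}\Phi_v(s,p).
\end{align*}

These values have the following meaning. A \emph{strategy} on the subtree of $v$ specifies, for each object $u$ and each outcome of the decisions above $u$ in that subtree, a probability $p$ of taking $u$. It pays the penalty $\frac\gamma2\mt(u)p^2$. It earns $z_s(u)$ if $u$ is taken and no upper neighbor of $u$ in the subtree is taken. By induction, $V_v(s)$ is the largest expected net earning of a strategy.

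Let $\Delta_v(s)=U_v(s,1)-U_v(s,0)$, and let $\clip$ round a number to the nearest point of $[0,1]$. The optimal probability of taking $v$ is
\begin{equation}\label{eq:p}
p_v(s)=\clip\left(\frac{z_s(v)-\Delta_v(s)}{\gamma\,\mt(v)}\right).
\end{equation}
If $\mt(v)=0$, then $v$ has no lower neighbor and $\Delta_v(s)=0$, and we set $p_v(s)=1$.

The next lemma lets us estimate $\Delta_v(s)$ without estimating either of its two terms. For $u\in N^-(v)\cap F$, run the optimal strategy below $v$ starting from the state $(s,\sigma)$. Let $\pi_\sigma(u)$ be the probability that $u$ is taken and no upper neighbor of $u$ strictly below $v$ is taken.

\begin{lemma}\label{l:env}
We have
\[ \Delta_v(s)=\int_0^1\sum_{u\in N^-(v)\cap F}z_s(u)\,\pi_\sigma(u)\,d\sigma . \]
In particular, $0\le\Delta_v(s)\le m(v)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:forest}, every $u\in N^-(v)\cap F$ lies below $v$. In the state $(s,\sigma)$, such an object has value $\sigma z_s(u)$, and no other value depends on $\sigma$. So the expected net earning of any fixed strategy on the subtrees of the children of $v$ is affine in $\sigma$. The function $U_v(s,\cdot)$ is the maximum of these affine functions, and is therefore convex and Lipschitz. The strategy that is optimal at $\sigma$ has slope $\sum_u z_s(u)\pi_\sigma(u)$, so this number is a subgradient at $\sigma$. Integrating gives the formula.
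\end{proof}

The following procedure simulates one decision.

\begin{quote}
$\decide(v,s)$:
\begin{enumerate}
\item If $\mt(v)=0$, set $\hat p=1$ and take $v$. Otherwise continue.
\item For $j=1,\dots,k$, compute a number $Z_j\in[0,1]$ as follows.
\begin{enumerate}
\item Sample $u\in N^-(v)$ in proportion to weight, and sample $\sigma\in[0,1]$ uniformly. If $u\notin F$, set $Z_j=0$ and skip (b) and (c).
\item Let $v,v_1,\dots,v_r=u$ be the path from $v$ to $u$ in $F$. Starting from the state $(s,\sigma)$, call $\decide$ on $v_1,\dots,v_r$ in turn. After each call, extend the state by $0$ if the object was taken and by $1$ otherwise.
\item If $u$ was taken and none of $v_1,\dots,v_{r-1}$ that intersect $u$ was taken, set $Z_j=z_s(u)/w(u)$. Otherwise set $Z_j=0$.
\end{enumerate}
\item Let $\hat p$ be the right side of~\eqref{eq:p}, with $\Delta_v(s)$ replaced by $\mt(v)\cdot\frac1k\sum_jZ_j$. Take $v$ with probability $\hat p$.
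\end{enumerate}
\end{quote}
Recursive calls go strictly deeper in $F$, so one call generates at most $(2kh)^h$ calls in all.

\begin{lemma}\label{l:decide}
Suppose all calls use independent randomness. Then $\E|\hat p-p_v(s)|\le\gamma$ for every $v\in F$ and every state $s$. Moreover,
\[ \E\,\Phi_v(s,\hat p)\ge V_v(s)-3\gamma\,\mt(v). \]
If $z_s(v)\ge3\mt(v)$, then $v$ is always taken.
\end{lemma}
\begin{proof}
We may assume $\mt(v)>0$. Let $e_i$ be the supremum of $\E|\hat p-p_v(s)|$ over all objects of depth $i$ and all states. Let $v$ have depth $i$.

If the recursive calls took objects with exactly the optimal probabilities, Lemma~\ref{l:env} would give $\E Z_j=\Delta_v(s)/m(v)$. A call at depth $i'$ takes its object with a probability that is off by at most $e_{i'}$. Coupling the two processes along the path gives
\[ \bigl|\E Z_j-\Delta_v(s)/m(v)\bigr|\le\sum_{i'>i}e_{i'} . \]
The $Z_j$ are independent, so their average deviates from its mean by at most $k^{-1/2}\le\eta$ in expectation. By~\eqref{eq:good} and Lemma~\ref{l:env}, $|\Delta_v(s)/m(v)-\Delta_v(s)/\mt(v)|\le2\eta$. Since $\clip$ is $1$-Lipschitz,
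\[ e_i\le\frac1\gamma\Bigl(3\eta+\sum_{i'>i}e_{i'}\Bigr). \]
Thus $3\eta+\sum_{i'\ge i}e_{i'}$ grows by a factor of at most $1+1/\gamma$ when $i$ decreases by one. It follows that every $e_i$ is at most $3\eta(1+1/\gamma)^h=\gamma$.

Both $\Delta_v(s)$ and its estimate lie in $[0,\frac32\mt(v)]$. So if $z_s(v)\ge3\mt(v)$, then $\hat p=p_v(s)=1$ and nothing is lost. Otherwise the derivative of $\Phi_v(s,p)$ in $p$, which equals $z_s(v)-\Delta_v(s)-\gamma\mt(v)p$, has absolute value at most $3\mt(v)$ on $[0,1]$. The second claim now follows from the first.
\end{proof}

Answers to different queries must describe the same cover, so we fix the randomness in advance. The \emph{address} of a top-level call is the depth of its object. The address of a recursive call is the address of its caller, followed by the index $j$ and the depth of its own object. There are at most $h(2kh)^h$ addresses. Each address gets its own $k$ key systems and $k$ values of $\sigma$ for step~2(a), and its own uniform number for step~3.

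The \emph{decision} for $v$ is the result of the top-level call $\decide(v,s)$, where $s$ records the decisions for the ancestors of $v$. This defines $J$ and $X_2$. While we compute the decisions along one path from a root, no address is used twice. Hence Lemma~\ref{l:decide} applies to each of them, conditioned on the decisions above it. Decisions in different branches are correlated, but we will only use linearity of expectation.

\begin{lemma}\label{l:X}
The set $X=X_1\cup X_2$ is a vertex cover of $K$, and $\E\,w(X)\le\OPT(K)+14\gamma M$. Membership in $X$ can be tested in $\Oe(\tau)$ time. Every $v\in X$ with $\deg(v)=0$ satisfies $w(v)<3\mt(v)$.
\end{lemma}
\begin{proof}
The set $X_2$ covers the edges within $F$, and $X_1$ covers the other edges within $K$.

Fix $F$, and let $s(v)$ be the random state at $v$ given by the decisions. Then $z_{s(v)}(v)$ is $w(v)$ if no upper neighbor of $v$ is taken, and is $0$ otherwise. The penalty is nonnegative, so Lemma~\ref{l:decide} gives
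\[ \E\Bigl[w(v)\,\mathbf 1[v\in J]+\sum_{c\text{ child of }v}V_c(s(c))\Bigr]\ \ge\ \E\,V_v(s(v))-3\gamma\,\mt(v). \]
Sum this over $v\in F$. The terms $V_v$ cancel for all objects except the roots, leaving
\[ \E\,w(J)\ge\sum_{r\text{ root}}V_r-3\gamma\sum_{v\in F}\mt(v). \]
One available strategy takes exactly a heaviest independent set of $F$. Therefore
\[ \sum_{r\text{ root}}V_r\ge w(F)-\OPT(F)-\frac\gamma2\sum_{v\in F}\mt(v). \]
Since $\sum_{v\in F}\mt(v)\le\frac43M$, we get $\E\,w(X_2)\le\OPT(F)+5\gamma M\le\OPT(K)+5\gamma M$. Adding the bound of Lemma~\ref{l:forest} proves the claim on $\E\,w(X)$.

To test $v\in X_2$, we compute the decisions for $v$ and its ancestors. This takes $\Oe(1)$ minimum queries and applications of Lemma~\ref{l:forest}.

Finally, if $v\in X$ and $\deg(v)=0$, then $v\notin X_1$. So $v$ is in $F$ and was skipped, while $z_{s(v)}(v)=w(v)$. Lemma~\ref{l:decide} gives $w(v)<3\mt(v)$.
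\end{proof}

\subsection{Dynamic Geometric Weighted Vertex Cover}

\begin{theorem}\label{thm:vc}
Let $\CC$ be a fat class of objects in $\R^d$. Suppose there is a structure $\DS_0$ that supports insertions and deletions, and detects whether a stored object meets a query object or point, in $\tau$ amortized time per operation.

Then for at most $n$ objects of $\CC$ with weights in $[1,W]$, there is a dynamic data structure that maintains an implicit vertex cover of weight at most $(1+O(\eps))\OPT$, together with an estimate of that weight within a factor $1\pm O(\eps)$. Insertions, deletions, and membership queries take $\Oe(\tau)$ amortized time. After each update, the guarantees hold with high probability against an oblivious adversary.
\end{theorem}
\begin{proof}
Maintain $K$ by Lemma~\ref{l:list}. Also maintain $\Theta(\log n)$ independent copies of all the random choices that define $X$. This amounts to keeping $\Oe(1)$ key systems up to date. In each copy, $w(X)\ge\OPT(K)$. By Lemma~\ref{l:X} and Markov's inequality, $w(X)\le\OPT(K)+28\gamma M$ with probability at least $\frac12$. So with high probability some copy satisfies this bound.

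After each update we estimate $w(X)$ in every copy. If $M=0$, then $X=\emptyset$. Otherwise, charge the weight of each $u\in X$ with $\deg(u)>0$ equally to its upper neighbors in $K$. This gives
\[ w(X)=\sum_{v\in X:\ \deg(v)=0}w(v)\ +\ \sum_{v\in K}\ \sum_{u\in N^-(v)\cap X}\frac{w(u)}{\deg(u)} . \]
Keep $K$ in a balanced tree that stores partial sums of $\mt$, and let $\widetilde M=\sum_{v\in K}\mt(v)$. Draw $v\in K$ with probability $\mt(v)/\widetilde M$, and draw $u\in N^-(v)$ in proportion to weight. Put
\[ Y=\frac{w(v)}{\mt(v)}\,\mathbf 1[v\in X,\ \deg(v)=0]+\frac{\mathbf 1[u\in X]}{\deg(u)}, \]
where the last term is $0$ if $u\notin X$. By the last claim of Lemma~\ref{l:X}, $0\le Y\le4$, and every object in the first sum above has $\mt(v)>0$. By~\eqref{eq:good}, $|\widetilde M\cdot\E Y-w(X)|\le\eta M$. Average $O(\gamma^{-2}\log n)$ independent samples of $Y$, using separate key systems reserved for this purpose. By Hoeffding's inequality, this determines $w(X)$ within $\pm O(\gamma M)$ with high probability.

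Select the copy with the smallest estimate, and let the cover be $(S\setminus K)\cup X$. By Lemma~\ref{l:core}, its weight is at most
\[ w(S\setminus K)+\OPT(K)+O(\gamma M)\le(1+O(\eps))\,\OPT . \]
We know $w(S\setminus K)$ exactly, so we know the weight of the cover within $O(\gamma M)=O(\eps\,\OPT)$. Membership queries are answered by Lemma~\ref{l:X} in the selected copy. A rebuilding consists of at most $n$ insertions, so it adds only a constant factor to the amortized time.
\end{proof}

We have $q=(1/\eps)^{O(d)}$ and $h=2^{(1/\eps)^{O(d)}}$. The number of addresses is $(1/\eps)^{O(h^2)}$, which gives the dependence on $\eps$ stated in the introduction.

\subsection{Specific Results}

\paragraph{Disks in $\R^2$ and fat boxes in $\R^d$.}
For disks, intersection detection is an additively weighted nearest neighbor query. Kaplan, Mulzer, Roditty, Seiferth, and Sharir~\cite{KMRSS20} support these queries and updates in polylogarithmic expected amortized time. For boxes, range trees give polylogarithmic time~\cite{AE99}.

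\begin{corollary}\label{c:disk}
For weighted disks in $\R^2$, and for weighted boxes of bounded aspect ratio in $\R^d$, an implicit $(1+\eps)$-approximate MWVC can be maintained with $\Oe(1)$ expected amortized time per update and membership query.
\end{corollary}

\paragraph{Balls in $\R^d$.}
Lift the ball with center $c$ and radius $r$ to the point $(c,r,|c|^2-r^2)\in\R^{d+2}$. Intersection detection becomes halfspace emptiness. The structure of Agarwal and Matou\v{s}ek~\cite{AM95} gives $\tau=O(n^{1-1/(\lfloor d/2\rfloor+1)+\delta})$ for any fixed $\delta>0$.

\begin{corollary}\label{c:ball}
For weighted balls in $\R^d$, an implicit $(1+\eps)$-approximate MWVC can be maintained with $\Oe(n^{1-1/(\lfloor d/2\rfloor+1)+\delta})$ amortized time per update and membership query.
\end{corollary}

\section{Maximum-Weight Matching}

In this section the edges have weights $w(uv)\in[1,W]$, the symbol $\OPT$ denotes the maximum weight of a matching, and $1/\eps\ge2$ is an integer. We assume a structure $\DS_1$ that stores a set of objects under insertions and deletions. Given an object $u$ and a threshold $z$, it returns a stored neighbor $v$ with $w(uv)\ge z$ if there is one. Each operation takes $\tau$ amortized time.

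\subsection{Small Integer Weights via Layered Search}

Suppose first that the weights are integers in $\{1,\dots,\Lambda\}$, where $\Lambda$ depends only on $\eps$. Let $\ell_0=\lceil8\Lambda/\eps\rceil$ and $L=\ell_0(\Lambda+1)$.

Label the objects by distinct numbers in $\{1,\dots,n\}$, reusing the labels of deleted objects. We use the following consequence of color-coding~\cite{AYZ95,BC24}. One can construct, in $2^{O(\ell_0)}n\log n$ time, a family $\mathcal Z$ of $2^{O(\ell_0)}\log n$ sets of labels with this property: for any two disjoint sets of at most $2\ell_0+2$ labels in total, some $Z\in\mathcal Z$ contains the first and avoids the second. We keep \emph{permanent} copies of $\DS_1$ for $S$, and for $S\cap Z$ and $S\setminus Z$ for every $Z\in\mathcal Z$.

\begin{lemma}\label{l:static}
Given the permanent structures and a maximal matching with $\mu$ edges, we can compute a matching of weight at least $\OPT-\eps\mu$ in $\Oe((\mu+1)\tau)$ time.
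\end{lemma}
\begin{proof}
Every matching has at most $2\mu$ edges. We improve a maximal matching $P$ in rounds, starting from the given one.

A \emph{node} is an edge of $P$, or an unmatched object, which has weight $0$. A \emph{walk} is a sequence of nodes $c_0,\dots,c_\ell$ in which consecutive nodes are joined by edges called \emph{links}. Every inner node must be an edge of $P$, entered at one endpoint and left at the other. Nodes may repeat. The \emph{gain} of the walk is the total weight of its links minus the total weight of its nodes, counted with multiplicity.

A walk is \emph{consistent} with $Z$ if every link goes from outside $Z$ into $Z$, and every edge of $P$ on the walk has exactly one endpoint in $Z$. Then each such edge is always traversed in the same direction. By cutting out a cycle whenever a node repeats, we decompose a consistent walk into simple alternating cycles and one simple alternating path, whose gains add up to the gain of the walk. So a consistent walk of positive gain contains an augmentation that increases $w(P)$ by at least $1$.

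\emph{There are many good walks.} Suppose $w(P)<\OPT-\eps\mu$, and consider the components of the symmetric difference of $P$ and an optimal matching. Together they have at most $2\mu$ links, and their total gain exceeds $\eps\mu$. Cut every component with more than $\ell_0$ links into walks with at most $\ell_0$ links, consecutive walks sharing a node. This creates at most $4\mu/\ell_0$ walks, and so loses at most $4\mu\Lambda/\ell_0\le\eps\mu/2$ in gain.

Each resulting walk or short component has gain at most $\ell_0\Lambda$. Hence at least $\eps\mu/(2\ell_0\Lambda)$ of them have positive gain. A short cycle of positive gain becomes a walk of gain at least $(\Lambda+1)-\Lambda>0$ when we go around it $\Lambda+1$ times. Call the walks of positive gain obtained in this way \emph{good}. Each has at most $L$ links and at most $2\ell_0+2$ distinct objects. Every node lies on at most two good walks.

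Since $P$ is maximal, no link joins two unmatched objects. After reversing a good walk if necessary, we may assume that $c_1$ is an edge of $P$. Each good walk is consistent with some $Z\in\mathcal Z$.

\emph{One round.} A \emph{pattern} consists of a length $1\le\ell\le L$, node weights $a_0,\dots,a_\ell$, and link thresholds $b_1,\dots,b_\ell$. These are integers at most $\Lambda$. Only $a_0$ and, if $\ell>1$, $a_\ell$ may be zero; the others are positive. We require $\sum b_i>\sum a_i$. Initially all nodes are unused. For each $Z\in\mathcal Z$ and each pattern, do the following.

Layer $i$ consists of the unused nodes of weight $a_i$ that can occupy position $i$ of a walk consistent with $Z$. Store in a copy of $\DS_1$ their endpoints outside $Z$ if $i=0$, and their endpoints in $Z$ if $i\ge1$. A layer with $a_i>0$ has at most $2\mu$ nodes and is built from scratch. For a layer with $a_i=0$, use the permanent structure, temporarily deleting the $O(\mu)$ matched or used objects.

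For each node in layer $1$, look for a link of weight at least $b_1$ from layer $0$. If there is one, run a depth-first search through layers $2,\dots,\ell$, using the thresholds $b_2,\dots,b_\ell$. When the search from a node fails, delete the node from its layer. Layers only shrink, so it could never succeed later. When a walk is completed, record it, mark its nodes as used, and delete them from all layers. Every query can be charged to a node of positive weight being deleted from a layer, so the search takes $O(L\mu)$ operations.

At the end of the round, every good walk contains a used node. A recorded walk has at most $L+1$ nodes, so we have recorded at least $\eps\mu/(4\ell_0\Lambda(L+1))$ walks. They are node-disjoint, and we apply one augmentation from each. We then make $P$ maximal again by querying once for each newly unmatched object, and undo the temporary deletions.

Since $\OPT\le2\mu\Lambda$, it suffices to run $\lceil8\ell_0\Lambda^2(L+1)/\eps\rceil$ rounds. The number of patterns depends only on $\eps$.
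\end{proof}

\subsection{Dynamic Geometric MWM}

\begin{theorem}\label{thm:m}
Given a structure $\DS_1$ as above, an explicit $(1+O(\eps))$-approximate maximum-weight matching can be maintained under insertions and deletions of objects in $\Oe(\tau)$ amortized time. The graph need not be bipartite.
\end{theorem}
\begin{proof}
First consider weights in $\{1,\dots,\Lambda\}$. We maintain a maximal matching by storing its unmatched objects in a copy of $\DS_1$ and querying once for each object that becomes unmatched. If this matching has $\mu$ edges, we apply Lemma~\ref{l:static} and keep the result for $\max\{1,\lfloor\eps\mu/\Lambda\rfloor\}$ updates, only removing edges at deleted objects. An update changes each of $\OPT$ and our weight by at most $\Lambda$. Also $\OPT\ge\mu$ at the time of the computation. So the ratio is $1+O(\eps)$ and the amortized time is $\Oe(\tau)$.

For general weights, fix an offset $o\in\{0,\dots,1/\eps-1\}$ and put $z_i=2^{o+i/\eps}$ for $i\ge-1$. For each $z_i\le W$, let $G_i$ consist of the edges of weight at least $z_i$, with the integer weights
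\[ w_i(e)=\left\lfloor\frac{\min\{w(e),z_{i+1}\}}{\eps z_i}\right\rfloor\le\Lambda:=2^{1/\eps}/\eps . \]
Threshold queries for $w_i$ are threshold queries for $w$. So we can maintain a $(1+O(\eps))$-approximate matching $P_i$ in each $G_i$. Splitting an optimal matching according to the intervals $[z_i,z_{i+1})$ shows that
\[ \sum_i\eps z_i\,w_i(P_i)\ge(1-O(\eps))\,\OPT . \]

Keep an edge of $P_i$ if neither of its endpoints is matched in any $P_j$ with $j>i$. The kept edges form a matching. One change to a $P_j$ affects $O(1+\log W)$ of them, so this matching can be maintained explicitly.

A kept edge $e\in P_i$ has weight at least $\eps z_iw_i(e)$. Each endpoint of an edge of $P_j$ removes at most one edge from each earlier $P_i$, which costs at most $\sum_{i<j}z_{i+1}\le2z_j$ in total. Let $\nu(z)$ be the maximum cardinality of a matching among the edges of weight at least $z$. The total loss is at most $4\sum_jz_j\nu(z_j)$.

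To bound this, consider the greedy matching that scans the edges by decreasing weight. For every $z$, it has at least $\nu(z)/2$ edges of weight at least $z$. Hence $\sum_z z\nu(z)\le4\,\OPT$, where $z$ ranges over all powers of two. For one of the $1/\eps$ offsets, the loss is therefore at most $16\eps\,\OPT$. We maintain the matching and its weight for every offset, and point to the heaviest.
\end{proof}

\subsection{Specific Results}

\paragraph{Weighted objects.}
Suppose $w(uv)=w(u)+w(v)$ for intersecting objects. Then $\DS_1$ only has to find the heaviest stored object that meets the query. A search tree on the weights, with an intersection detection structure in each node, does this with polylogarithmic overhead. In the bichromatic case we keep one such structure per color.

\begin{corollary}\label{c:m1}
For weighted disks in $\R^2$ and weighted boxes in $\R^d$, monochromatic or bichromatic, a $(1+\eps)$-approximate MWM can be maintained in $\Oe(1)$ expected amortized update time.
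\end{corollary}

\paragraph{Weights given by geometry.}
Disks with centers $c_u,c_v$ and radii $r_u,r_v$ overlap to \emph{depth} $r_u+r_v-|c_u-c_v|$. The deepest overlap with a query disk is found by one additively weighted nearest neighbor query~\cite{KMRSS20}.

\begin{corollary}\label{c:m2}
Join two disks in $\R^2$ when they overlap to depth at least $1$, and weight the edge by that depth, assumed to be at most $W$. A $(1+\eps)$-approximate MWM, monochromatic or bichromatic, can be maintained in $\Oe(1)$ expected amortized update time.
\end{corollary}

\section{Conclusion}

Weights destroy the stability on which the known dynamic algorithms for geometric vertex cover rely. For fat objects we have replaced stability by locality: a near-optimal weighted cover can be evaluated at any object with polylogarithmically many range searching operations. For matching, weights can be handled for every class that supports the corresponding neighbor queries.

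Weighted vertex cover remains open for non-fat rectangles and for bichromatic objects. In both cases an object can have many upper neighbors outside the optimal cover, and the proof of Lemma~\ref{l:core} fails. It would also be interesting to handle adaptive adversaries, and to reduce the dependence on $\eps$ to a single exponential.

\end{document}
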